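\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[Thm]{Example}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LZ}{(L^{c,e})^{\Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Generalized minors and the discrete Miura transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Francone and Leclerc proved that in types $A$, $D$, $E$, and for every Coxeter element, the discrete Miura transformation computes the $q$-characters of the quantum affine algebra, as predicted by Frenkel and Reshetikhin. We give an elementary proof. Each coordinate of the transformation is a single generalized minor of a finite product of triangular elements. Applied to this formula, one identity in $SL(2)$ gives both of the conditions by which Frenkel and Mukhin recognize a fundamental $q$-character.
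\end{abstract}

{\small \tableofcontents}

\section{Introduction}

In \cite[\S 8.7]{FR}, Frenkel and Reshetikhin predicted that the $q$-characters of a simply-laced quantum affine algebra $U_q(\widehat{\mathfrak g})$ can be computed inside the corresponding algebraic group $G$. The tool is the $q$-difference Miura transformation, which brings a triangular difference operator into Steinberg's cross-section $A$ by a gauge transformation.

Francone and Leclerc \cite{FL2} used their schemes of $(G,c)$-bands to define a discrete version $H$ of this transformation. It sends a sequence $(l(s))_{s\in\Z}$ in a reduced double Bruhat cell $L^{c,e}$ to a sequence $(a(s))_{s\in\Z}$ in $A$. They proved that $H^*$ is the $q$-character homomorphism. Their argument relies on the cluster structures of \cite{FL1}, on infinite-dimensional representations of a Borel subalgebra of $U_q(\widehat{\mathfrak g})$, and on the generalized Baxter relations of \cite{FH}.

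Zeitlin \cite{Z} recently found a shorter proof, together with an extension to the non-simply-laced types, which we do not consider. He uses the criterion of Frenkel and Mukhin \cite{FM}: a fundamental $q$-character is determined by lying in the kernels of the screening operators and having a single, prescribed dominant monomial. In his approach the Miura transformation comes from a discrete cross-section theorem. The target module of each screening operator is embedded in the function field of a space of Wronskians, where the operator becomes the derivative of a family of B\"acklund transformations.

We follow Zeitlin in using the Frenkel--Mukhin criterion. The simplification is that $H$ has a closed formula on which the criterion can be checked by inspection:
\[
\Delta_{\varpi_i,\varpi_i}\bigl(a(s)\bigr)=\Delta_{w_0\varpi_i,\varpi_i}\bigl(l(s-m_i)\cdots l(s-1)\,l(s)\bigr).
\]
Here $m_i$ is the number of steps in which the Coxeter element $c$ takes $\varpi_i$ to $w_0\varpi_i$. Each $l(s)$ is a product of elements of the simple root subgroups $SL(2)$, of the form
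\[
\begin{pmatrix}y^{-1}&0\\1&y\end{pmatrix}
=\begin{pmatrix}1&y^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}1&y\\0&1\end{pmatrix}.
\]
Merging neighbouring unipotent factors gives the first condition of the criterion. Letting the factors act on extremal vectors gives the second. No cluster algebra, cross-section theorem, screening operator or B\"acklund transformation is needed.

Several ingredients have earlier sources. The identity (\ref{eq:glue}) behind the formula is a form of the gluing relations of \cite[Proposition 5.11]{FL1}, which have a $q$-Wronskian analogue in \cite{KZ}; we prove it here. The merging step is the rank one Miura transformation of \cite{FRS}. Minors of such products were expanded by Berenstein and Zelevinsky \cite{BZ}, and were related to monomial realizations of crystals in \cite{Na,KN}.

In \S\ref{sec:group} we fix coordinates on $A$ and $L^{c,e}$ and recall two facts about Coxeter elements. In \S\ref{sec:bands} we recall the definition of $H$ and the Frenkel--Mukhin criterion, and state the theorem of Francone and Leclerc (Theorem~\ref{thm:main}). These two sections contain known material. The new argument is in \S\ref{sec:proof}. Apart from standard structure theory, the only result that it uses without proof is Theorem~\ref{thm:FM}. From \cite{FL1,FL2} we take only definitions.

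\section{Steinberg's cross-section and the cell $L^{c,e}$}\label{sec:group}

\subsection{Notation}

Let $G$ be a simple and simply connected complex algebraic group of type $A$, $D$, $E$ and rank $r$, with Lie algebra $\mathfrak g$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. The simple roots $\alpha_i$, the fundamental weights $\varpi_i$ and the Cartan matrix $(c_{ij})$ satisfy $(\alpha_i,\alpha_j)=c_{ij}$ and $(\varpi_i,\alpha_j)=\delta_{ij}$. We write $i\sim j$ if $c_{ij}=-1$. The longest element $w_0$ of the Weyl group $W$ defines an involution $\nu$ of the Dynkin diagram by $w_0\varpi_i=-\varpi_{\nu(i)}$. For $\gamma\in W\varpi_i$, the generalized minor $\Delta_{\gamma,\gamma}(g)$ of \cite{FZ} is the diagonal coefficient of $g$ on the line of weight $\gamma$ in the fundamental $G$-module $V(\varpi_i)$.

Let $c$ be any Coxeter element. We number the vertices so that $c=s_1\cdots s_r$, and put $\eps_{ij}=1$ if $j<i$ and $\eps_{ij}=0$ otherwise.

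Let $\varphi_j:SL(2)\to G$ be the homomorphism attached to Chevalley generators $e_j,f_j$. As in \cite{BZ}, put
\[
x_j(t)=\varphi_j\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\bar s_j=\varphi_j\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
x_{-j}(y)=\varphi_j\begin{pmatrix}y^{-1}&0\\1&y\end{pmatrix},
\]
and $\bar c=\bar s_1\cdots\bar s_r$. We have
\begin{align}
x_{-j}(y)&=x_j(y^{-1})\,\bar s_j\,x_j(y),\label{eq:sl2}\\
x_{-k}(y)\,x_j(t)&=x_j(y^{-c_{jk}}t)\,x_{-k}(y),\qquad(k\ne j).\label{eq:comm}
\end{align}
The first relation is the matrix identity of the introduction. The second holds because $x_{-k}(y)=\exp(yf_k)\,\alpha_k^\vee(y)^{-1}$ and $[e_j,f_k]=0$.

\subsection{Coordinates}

Steinberg's cross-section \cite{S} and the reduced double Bruhat cell are
\[
A:=(U\cap\bar c\,U^-\bar c^{-1})\,\bar c,\qquad L^{c,e}:=U\bar c\,U\cap B^-.
\]
By the Bruhat decomposition, multiplication identifies $A\times U$ with $U\bar c\,U=U\bar s_1U\cdots U\bar s_rU$, and $A$ is an affine space parametrized by
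\begin{equation}\label{eq:a}
a=x_1(t_1)\bar s_1\cdots x_r(t_r)\bar s_r,\qquad(t_i\in\C).
\end{equation}
Here $t_i=\Delta_{\varpi_i,\varpi_i}(a)$, since this minor is invariant on both sides under $\varphi_k(SL(2))$ for $k\neq i$.

The coset $aU$ meets $B^-$ exactly when $a\in B^-U$, that is, when all $t_i$ are nonzero, and it then meets it in one point. Hence the minors $\Delta_{\varpi_i,\varpi_i}$ identify $L^{c,e}$ with $(\C^*)^r$. The product
\begin{equation}\label{eq:l}
l=x_{-1}(y_1)\cdots x_{-r}(y_r),\qquad(y_j\in\C^*),
\end{equation}
lies in $L^{c,e}$ by (\ref{eq:sl2}), and its component in $T$ is $\prod_j\alpha_j^\vee(y_j)^{-1}$. Thus (\ref{eq:l}) parametrizes $L^{c,e}$, and
\begin{equation}\label{eq:diag}
\Delta_{\varpi_i,\varpi_i}(l)=y_i^{-1},\qquad \Delta_{w_0\varpi_i,w_0\varpi_i}(l)=y_{\nu(i)}.
\end{equation}

For sequences $(a(s))\in A^\Z$ and $(l(s))\in\LZ$, let $\theta_i^{(s)}$ be the coordinate $t_i$ of $a(s)$, and let $y_j(s)$ be the coordinate $y_j$ of $l(s)$. Then
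\[
\C[A^\Z]=\C\bigl[\theta_i^{(s)}\bigr],\qquad \C[\LZ]=\C\bigl[y_j(s)^{\pm1}\bigr].
\]

\begin{example}\label{ex:sl3}
For $G=SL(3)$ and $c=s_1s_2$, the elements (\ref{eq:a}) and (\ref{eq:l}) are
\[
a=\begin{pmatrix}t_1&-t_2&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
l=\begin{pmatrix}y_1^{-1}&0&0\\1&y_1y_2^{-1}&0\\0&1&y_2\end{pmatrix}.
\]
\end{example}

\subsection{The Coxeter orbit of a fundamental weight}

Let $m_i$ be the least $m\geq 0$ with $c^m\varpi_i=w_0\varpi_i$. The next lemma is \cite[Propositions 1.3 and 1.6]{YZ}, and we include a short proof. Part (b) serves only to match the labels of the variables in Theorem~\ref{thm:main}.

\begin{Lem}\label{lem:cox}
\begin{enumerate}
\item[\rm(a)] The integer $m_i$ exists, and $c^k\varpi_i-c^{k+1}\varpi_i$ is a positive root for $0\le k<m_i$.
\item[\rm(b)] If $i\sim j$, then $m_i-m_j=\eps_{\nu(i)\nu(j)}-\eps_{ij}$.
\end{enumerate}
\end{Lem}

\begin{proof}
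(a) The roots $\beta_i:=(1-c)\varpi_i=s_1\cdots s_{i-1}\alpha_i$ are the positive roots made negative by $c^{-1}$. They are linearly independent, so $1-c$ is invertible. The roots $c^k\beta_i$ sum to zero over a period, so there is a first negative one $c^m\beta_i$ with $m>0$, and it equals some $-\beta_j$. Cancelling $1-c$ gives $c^m\varpi_i=-\varpi_j$. This weight is antidominant, hence equal to $w_0\varpi_i$. As the weights $c^k\varpi_i$ strictly decrease for $0\le k\le m$, we have $m=m_i$.

(b) Both sides are antisymmetric in $i,j$, so we may assume $d:=m_i-m_j\ge0$. Let $n_{ij}(k):=(\varpi_i-c^k\varpi_i,\varpi_j)$ be the coefficient of $\alpha_j$ in $\varpi_i-c^k\varpi_i$, for $k\geq 0$. Apply the reflections of $c^k$ to $\varpi_i$ one at a time. Nothing changes until $s_i$ acts. When $s_j$ next acts, the weight is $\varpi_i-\alpha_i$ minus simple roots other than $\alpha_j$, so $s_j$ lowers it. Therefore $n_{ij}(k)$ is first nonzero at $k=2-\eps_{ij}$.

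By $W$-invariance of the scalar product, $n_{ij}(k+d)=n_{\nu(i)\nu(j)}(k)$. In particular $n_{ij}(d)=0$, so $n_{ij}$ vanishes on $[0,d]$ by (a). Comparing the first nonzero terms gives $2-\eps_{ij}=d+2-\eps_{\nu(i)\nu(j)}$.
\end{proof}

\section{Bands and $q$-characters}\label{sec:bands}

\subsection{The discrete Miura transformation}

A \emph{$(G,c)$-band} \cite{FL1} is a sequence $(g(s))_{s\in\Z}$ in $G$ such that every $a(s):=g(s)g(s+1)^{-1}$ lies in $A$. Bands form an integral affine scheme $B(G,c)\simeq G\times A^\Z$. Let $B(G,c)^\circ$ be obtained from it by inverting the nonzero functions $\Delta_{w_0\varpi_i,w_0\varpi_i}(g(s))$, for all $i$ and $s$. On $B(G,c)^\circ$ we can write uniquely $g(s)=u(s)b(s)$ with $u(s)\in U$ and $b(s)\in B^-$. The elements $l(s):=b(s)b(s+1)^{-1}$ satisfy
\begin{equation}\label{eq:gauge}
a(s)=u(s)\,l(s)\,u(s+1)^{-1},\qquad(s\in\Z),
\end{equation}
so they lie in $L^{c,e}$. The sequences $(a(s))$ and $(l(s))$ define morphisms
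\[
\pi:B(G,c)^\circ\to A^\Z,\qquad P:B(G,c)^\circ\to\LZ.
\]
The \emph{discrete Miura transformation} of \cite[\S6.2]{FL2} is the morphism $H:\LZ\to A^\Z$ such that $H\circ P=\pi$. Its existence will follow from Proposition~\ref{prop:formula}, and it is unique by the following lemma.

\begin{Lem}\label{lem:P}
The homomorphism $P^*$ is injective.
\end{Lem}

\begin{proof}
Let $f\ne0$ depend only on $l(p),\dots,l(p')$, and choose values of these elements at which $f$ does not vanish. Starting from $u(p)=1$ and using $U\bar c\,U=AU$, write successively $u(s)l(s)=a(s)u(s+1)$ for $p\le s\le p'$. The elements $g(s):=u(s)\,l(s)\cdots l(p')\in UB^-$, for $p\le s\le p'+1$, extend to a band. The rational function $P^*f$ on the integral scheme $B(G,c)$ is defined and nonzero at this band.
\end{proof}

\subsection{The Frenkel--Mukhin criterion}

Let $q\in\C^*$ be of infinite order. The $q$-character \cite{FR} is a ring homomorphism $\chi_q$ from the Grothendieck ring of finite-dimensional $U_q(\widehat{\mathfrak g})$-modules of type 1 to
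\[
\mathcal Y:=\C\bigl[Y_{i,\zeta}^{\pm1}\mid 1\le i\le r,\ \zeta\in\C^*\bigr].
\]
Let $L(Y_{i,\zeta})$ be the fundamental module with highest monomial $Y_{i,\zeta}$. Let $\K_i\subset\mathcal Y$ be the subalgebra generated by the $Y_{k,\zeta}^{\pm1}$ with $k\ne i$ and by the binomials
\[
X_{i,\zeta}:=Y_{i,\zeta}+Y_{i,\zeta q^2}^{-1}\prod_{k\sim i}Y_{k,\zeta q},\qquad(\zeta\in\C^*).
\]
A Laurent monomial is \emph{dominant} if it has no negative exponent. The \emph{dominant part} $[f]_+$ of a Laurent polynomial $f$ is obtained by deleting all other monomials.

\begin{Thm}[\cite{FM}, \S5 and Corollary 4.5]\label{thm:FM}
Every $q$-character belongs to $\K_1\cap\dots\cap\K_r$, and
$[\chi_q(L(Y_{i,\zeta}))]_+=Y_{i,\zeta}$.
\end{Thm}

These properties determine the fundamental $q$-characters, by another observation from \cite{FM}.

\begin{Lem}\label{lem:unique}
An element of $\K_1\cap\dots\cap\K_r$ is determined by its dominant part.
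\end{Lem}

\begin{proof}
Grade $\mathcal Y$ by $\deg Y_{i,\zeta}=(\varpi_i,\varpi_1+\dots+\varpi_r)$. The second term of $X_{i,\zeta}$ has degree one less than the first. So distinct monomials in the generators of $\K_i$ have distinct leading terms, and these contain no $Y_{i,\zeta}^{-1}$. It follows that the top degree component of a nonzero element of $\K_1\cap\dots\cap\K_r$ consists of dominant monomials.
\end{proof}

\subsection{The theorem of Francone and Leclerc}

Choose integers $\xi_i$ such that $\xi_i=\xi_j-1$ whenever $i\sim j$ and $j<i$, and abbreviate
\[
Y_i(s):=Y_{i,q^{2s+1-\xi_i}},\qquad(1\le i\le r,\ s\in\Z).
\]
The Grothendieck ring of the category $\mathcal C_\Z$ of \cite{HL} is the polynomial ring in the classes $[L(Y_i(s))]$. The two identifications used in \cite{FL2} are the algebra isomorphisms
\begin{align*}
\iota&:\C[A^\Z]\to\C\otimes K_0(\mathcal C_\Z),&\theta_i^{(s)}&\mapsto[L(Y_i(s))],\\
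\kappa&:\C[Y_i(s)^{\pm1}]\to\C[\LZ],&Y_i(s+m_i)&\mapsto\Delta_{w_0\varpi_i,w_0\varpi_i}(l(s)).
\end{align*}
By (\ref{eq:diag}), $\kappa$ simply renames the variables:
\begin{equation}\label{eq:kappa}
\kappa(Y_i(s))=y_{\nu(i)}(s-m_i).
\end{equation}

\begin{Thm}[\cite{FL2}, Theorem 30]\label{thm:main}
For $G$ of type $A$, $D$, $E$ and every Coxeter element $c$, we have
\[
H^*=\kappa\circ\chi_q\circ\iota.
\]
\end{Thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A closed formula for $H$}

Fix $i$ and put $N=rm_i$. Let $(j_N,\dots,j_1)$ be the word $(1,\dots,r)$ repeated $m_i$ times. Starting from a highest weight vector $v_0$ of $V(\varpi_i)$, define extremal vectors
\[
v_n:=\bar s_{j_n}v_{n-1},\qquad(1\le n\le N).
\]
Let $v_n^*$ be the linear form which is $1$ on $v_n$ and vanishes on the other weight spaces.

\begin{Lem}\label{lem:path}
For $1\le n\le N$ we have $x_{j_n}(t)\,v_{n-1}=v_{n-1}$ and $v_n^*\circ x_{j_n}(t)=v_n^*$.
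\end{Lem}

\begin{proof}
Let $\lambda_n$ be the weight of $v_n$. Then $\lambda_{n-1}-\lambda_n=d_n\alpha_{j_n}$, where $d_n=(\lambda_{n-1},\alpha_{j_n})=-(\lambda_n,\alpha_{j_n})$. Each simple reflection occurs once in $c$, so the $d_n$ with $kr<n\le(k+1)r$ are the coordinates of $c^k\varpi_i-c^{k+1}\varpi_i$ on the simple roots. By Lemma~\ref{lem:cox}(a), $d_n\ge0$. For $p>0$, the vectors $\lambda_{n-1}+p\alpha_{j_n}$ and $\lambda_n-p\alpha_{j_n}$ are therefore longer than $\varpi_i$, so they are not weights of $V(\varpi_i)$.
\end{proof}

The vector $v_N$ has the lowest weight $w_0\varpi_i$. Hence the function
\[
D_i(g):=v_N^*(g\,v_0),\qquad(g\in G),
\]
is invariant under left and right multiplication by $U$. It is the generalized minor $\Delta_{w_0\varpi_i,\varpi_i}$. Define
\[
F_i^{(s)}:=D_i\bigl(l(s-m_i)\cdots l(s-1)\,l(s)\bigr)\ \in\ \C[\LZ].
\]

\begin{Prop}\label{prop:formula}
Let $(a(s))$, $(l(s))$, $(u(s))$ be sequences of points of $A$, $L^{c,e}$, $U$ over a commutative $\C$-algebra, satisfying {\rm(\ref{eq:gauge})}. Then $\theta_i^{(s)}(a)=F_i^{(s)}(l)$. Consequently $H$ exists, and $H^*(\theta_i^{(s)})=F_i^{(s)}$.
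\end{Prop}

\begin{proof}
By Lemma~\ref{lem:path}, $v_n^*\circ x_{j_n}(t)\bar s_{j_n}=v_{n-1}^*$. Using this $N$ times, we get from (\ref{eq:a})
\begin{equation}\label{eq:glue}
v_N^*\circ a(s-m_i)\cdots a(s-1)=v_0^*.
\end{equation}
Evaluating at $a(s)v_0$ gives $\theta_i^{(s)}(a)=D_i(a(s-m_i)\cdots a(s))$. By (\ref{eq:gauge}) this product telescopes to $u(s-m_i)\,l(s-m_i)\cdots l(s)\,u(s+1)^{-1}$, and $D_i$ ignores the two outer factors.

Taking the algebra $\C[B(G,c)^\circ]$, we obtain $\pi^*(\theta_i^{(s)})=P^*(F_i^{(s)})$. So the morphism with components $F_i^{(s)}$ satisfies $H\circ P=\pi$.
\end{proof}

\subsection{Reduction to rank one}

Let $K_j\subset\C[\LZ]$ be the subalgebra generated by the $y_k(s)^{\pm1}$ with $k\ne j$ and by the binomials
\[
\tau_j(s):=y_j(s)+y_j(s+1)^{-1}\prod_{k\sim j}y_k(s+\eps_{jk}),\qquad(s\in\Z).
\]

\begin{Prop}\label{prop:rankone}
We have $F_i^{(s)}\in K_j$ for every $j$.
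\end{Prop}

\begin{proof}
Expand $l(s-m_i)\cdots l(s)$ by (\ref{eq:l}), and rewrite the factors of index $j$ by (\ref{eq:sl2}):
\[
x_{-j}(y_j(p))=x_j\bigl(y_j(p)^{-1}\bigr)\,\bar s_j\,x_j\bigl(y_j(p)\bigr),\qquad(s-m_i\le p\le s).
\]
Between two consecutive factors $\bar s_j$ we now find $x_j(y_j(p))\,M\,x_j(y_j(p+1)^{-1})$, where $M$ is a product of the elements $x_{-k}(y_k(p+\eps_{jk}))$, one for each $k\ne j$. By (\ref{eq:comm}),
\[
x_j\bigl(y_j(p)\bigr)\,M\,x_j\bigl(y_j(p+1)^{-1}\bigr)=x_j\bigl(\tau_j(p)\bigr)\,M.
\]
One factor $x_j(\cdot)$ remains before the first $\bar s_j$, and one after the last. By (\ref{eq:comm}) they can be moved to the two ends of the product, where $D_i$ ignores them. What is left is a product of elements $\bar s_j$, $x_j(\tau_j(p))$ and $x_{-k}(y_k(p))$ with $k\ne j$. All their matrix entries in $V(\varpi_i)$ belong to $K_j$.
\end{proof}

\subsection{The dominant part}

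\begin{Prop}\label{prop:dom}
In the variables $y_j(p)$, we have $[F_i^{(s)}]_+=y_{\nu(i)}(s-m_i)$.
\end{Prop}

\begin{proof}
By (\ref{eq:l}),
\[
F_i^{(s)}=v_N^*\bigl(l(s-m_i)\,x_{-j_N}(\eta_N)\cdots x_{-j_1}(\eta_1)\,v_0\bigr),
\]
where the $\eta_n$ are the distinct variables $y_j(p)$ with $s-m_i<p\le s$. If two Laurent polynomials have no variable in common, then $[fg]_+=[f]_+[g]_+$. So we may compute $[F_i^{(s)}]_+$ by taking the dominant part of each of these $N+1$ matrices, entry by entry. By (\ref{eq:sl2}) and Lemma~\ref{lem:path},
\[
x_{-j_n}(\eta_n)\,v_{n-1}=x_{j_n}(\eta_n^{-1})\,v_n=v_n+(\text{negative powers of }\eta_n).
\]
Thus $[x_{-j_n}(\eta_n)]_+$ sends $v_{n-1}$ to $v_n$, and after $N$ steps we reach the lowest weight vector $v_N$. Finally, $l(s-m_i)\in B^-$ multiplies $v_N$ by $y_{\nu(i)}(s-m_i)$, by (\ref{eq:diag}).
\end{proof}

\subsection{End of the proof}

By the choice of the $\xi_i$,
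\[
X_{i,q^{2s+1-\xi_i}}=Y_i(s)+Y_i(s+1)^{-1}\prod_{k\sim i}Y_k(s+\eps_{ik}).
\]
Lemma~\ref{lem:cox}(b) says that $\eps_{ik}-m_k=\eps_{\nu(i)\nu(k)}-m_i$ for $k\sim i$. So by (\ref{eq:kappa}), $\kappa$ sends this binomial to $\tau_{\nu(i)}(s-m_i)$, and $\kappa^{-1}(K_{\nu(i)})\subset\K_i$ for every $i$.

By Propositions~\ref{prop:rankone} and~\ref{prop:dom}, $\kappa^{-1}(F_i^{(s)})$ belongs to $\K_1\cap\dots\cap\K_r$ and has dominant part $Y_i(s)$. By Theorem~\ref{thm:FM} and Lemma~\ref{lem:unique}, it equals $\chi_q(L(Y_i(s)))$. Proposition~\ref{prop:formula} now gives
\[
H^*(\theta_i^{(s)})=F_i^{(s)}=\kappa\circ\chi_q\circ\iota\,(\theta_i^{(s)}).
\]
Since the $\theta_i^{(s)}$ generate $\C[A^\Z]$, this proves Theorem~\ref{thm:main}. \qed

\begin{example}
In Example~\ref{ex:sl3} we have $m_1=2$ and $m_2=1$. The function $F_1^{(0)}$ is the lower left entry of $l(-2)l(-1)l(0)$:
\[
F_1^{(0)}=y_2(-2)+\frac{y_1(-1)}{y_2(-1)}+\frac1{y_1(0)}
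=y_2(-2)+\frac{\tau_1(-1)}{y_2(-1)}
=\tau_2(-2)+\frac1{y_1(0)}.
\]
The last two expressions show that it lies in $K_1$ and in $K_2$. For $(\xi_1,\xi_2)=(0,-1)$, its image under $\kappa^{-1}$ is
\[
Y_{1,q}+Y_{1,q^3}^{-1}Y_{2,q^2}+Y_{2,q^4}^{-1}=\chi_q(L(Y_{1,q})).
\]
\end{example}

\begin{remark}
Proposition~\ref{prop:formula} uses only the relation (\ref{eq:gauge}). If the Miura transformation is defined by gauge equivalence, bands and Lemma~\ref{lem:P} can therefore be omitted. This covers the loop group setting of \cite{FR}. Suppose that $\mathbf a(z)=\mathbf u(qz)\mathbf l(z)\mathbf u(z)^{-1}$ for $\C((z))$-points $\mathbf a,\mathbf l,\mathbf u$ of $A,L^{c,e},U$. The sequences $\mathbf a(q^{-s}z)$, $\mathbf l(q^{-s}z)$, $\mathbf u(q^{1-s}z)$ satisfy (\ref{eq:gauge}), so
\[
\Delta_{\varpi_i,\varpi_i}(\mathbf a(z))=D_i\bigl(\mathbf l(q^{m_i}z)\cdots\mathbf l(qz)\,\mathbf l(z)\bigr).
\]
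This is $\chi_q(L(Y_i(0)))$ evaluated at $Y_j(s)=\Delta_{w_0\varpi_j,w_0\varpi_j}(\mathbf l(q^{m_j-s}z))$.
\end{remark}

\end{document}
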